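\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\m}{\mathfrak m}
\newcommand{\Lb}{\overline L}

\begin{document}

\title{Limits of CR maps of positive codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32H02, 32H40, 32V25}

\begin{abstract}
We prove a Vitali theorem for smooth CR maps from a minimal real analytic CR manifold to a real analytic set without complex curves. If a sequence of such maps converges pointwise on a measurable set, then a subsequence converges holomorphically near almost every point of that set. The dimensions are arbitrary and no bound on derivatives is assumed.
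\end{abstract}

\maketitle

\section{Introduction}

In positive codimension the reflection principle requires some initial regularity. Dor \cite{Dor} constructed proper holomorphic maps between balls of codimension one which are continuous but not smooth up to the boundary. On the other hand, by Forstneri\v c \cite{Fo} a smooth CR map between real analytic strictly pseudoconvex hypersurfaces in $\C^n$ and $\C^N$ extends holomorphically near a dense open set, and by Pinchuk and Sukhov \cite{PS} near every point if $N<2n$. These theorems concern a single map and do not estimate the neighborhood to which it extends. In particular, they do not decide whether a nowhere analytic map can be a limit of smooth ones.

We show that there is an a priori estimate which involves no derivatives, so that analyticity survives even pointwise limits. Throughout the paper $M\subset\C^n$ is a connected real analytic generic submanifold of positive CR dimension which is minimal at every point, and $M'$ is a real analytic subset of an open set in $\C^N$. The main result is the following.

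\begin{theorem}\label{main}
Suppose that $M'$ contains no complex curves. Let $f_j:M\to M'$ be $C^\infty$ CR maps such that $f_j(x)$ converges to a point of $M'$ for every $x$ in a measurable set $E\subset M$. Then there are a subsequence and an open set $\Omega\subset M$, containing almost every point of $E$, with the following property. Each point of $\Omega$ has a neighborhood in $\C^n$ to which all but finitely many maps of the subsequence extend holomorphically, and on which they converge uniformly.
\end{theorem}

Thus a map $M\to M'$ which is an almost everywhere limit of smooth CR maps is, after correction on a null set, real analytic on an open set of full measure.

Smoothness is used only to ensure that each $f_j$ is real analytic near some point. This is known by \cite{Fo} in the strictly pseudoconvex case and by \cite{CPS,Da} in general. Theorem \ref{main} holds for all continuous CR maps with this property, because of our second result.

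\begin{theorem}\label{onepoint}
Suppose that $M'$ contains no complex curves. A continuous CR map $f:M\to M'$ which is real analytic near one point is real analytic on an open set of full measure.
\end{theorem}

Here are two consequences of Theorem \ref{main}.

\begin{corollary}\label{uniform}
Let $M$ and $M'$ be compact and let $M'$ contain no complex curves. Let $\mathcal F$ be a family of smooth CR maps $M\to M'$ which is relatively compact in $L^1$, for instance an equicontinuous family. For every $\gamma>0$ there is $r>0$ such that each $f\in\mathcal F$ extends holomorphically to the ball of radius $r$ about every point of $M$ outside a set of measure at most $\gamma$.
\end{corollary}

\begin{corollary}\label{proper}
Let $D\subset\C^n$, $n\geq2$, and $D'\subset\C^N$ be bounded domains with smooth real analytic boundaries, and let $D'$ be pseudoconvex. Let $f$ be a limit, uniformly on compact subsets of $D$, of proper holomorphic maps $D\to D'$ which are smooth on $\overline D$. Then $f$ extends holomorphically across almost every point of $\partial D$ at which its boundary value lies in $\partial D'$. In particular, if $f$ is proper, it extends across an open subset of $\partial D$ of full measure.
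\end{corollary}

The earlier uniform results known to us require equal dimensions, an algebraic target, or nondegenerate maps. For $N=n$ there is Vitushkin's extension theorem for nonspherical strictly pseudoconvex hypersurfaces \cite{Vi}. For maps between spheres there is the degree bound of \cite{Fo}. Mir and Zaitsev \cite{MZ} and Lamel and Mir \cite{LM} parametrize maps into spheres and Nash manifolds by their jets. Spaces of finitely nondegenerate holomorphic maps are studied in \cite{DLR}. For compact strictly pseudoconvex algebraic targets, the continuation theorem of Shafikov and Verma \cite{SV} is the closest predecessor of Theorem \ref{onepoint}. The new difficulty for a real analytic target is that its Segre varieties are defined only locally. One can reflect only as long as the values of the extended map stay in a small neighborhood, and this has to be proved at every scale.

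We do not obtain analyticity at every point, and in this generality it fails. Let $M$ be the unit sphere and
$$M'=\{(z,w,s)\in\C^{n+2}:\ |z|=1,\ \operatorname{Im}s=0,\ w^2=s-z_1\}.$$
This set contains no complex curves. The real analytic maps $(z,\sqrt{s-z_1},s)$, $s>1$, converge uniformly as $s\to1$ to a map which is singular at one point. The hypothesis on curves is also needed, since a curve in $M'$ receives every CR function of small modulus.

The proof has two parts. In Section 3 we show that the graph of any real analytic germ over the space of Segre chains lies in an analytic set of bounded volume. We use a finite order version of the second reflection of \cite{PS}, together with the iterated Segre maps of Baouendi, Ebenfelt and Rothschild \cite{BER}, in the spirit of \cite{MZ,LM}. In Section 4 we deduce that an almost constant map which is holomorphic on a small ball is holomorphic on a ball of definite size. In Section 5 this is iterated over all scales.

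\section{Notations and preliminaries}

Let $m$ be the CR dimension and $d$ the real dimension of $M$. We work in a small piece of $M$ with a vector valued defining function $\rho$. Its complexification $\cM=\{(z,\omega):\rho(z,\omega)=0\}$ has complex dimension $d$, and we identify $M$ with $\cM\cap\{\omega=\overline z\}$. Writing $\cM$ as a graph, we get commuting holomorphic vector fields $L_1,\dots,L_m$ whose leaves are the Segre varieties $\{\omega=\mathrm{const}\}$. The conjugate fields $\Lb_1,\dots,\Lb_m$ have the leaves $\{z=\mathrm{const}\}$.

All CR maps below are continuous. We often use the \emph{uniqueness theorem}: a CR function on a connected minimal manifold which vanishes on a nonempty open set vanishes identically \cite{Tr}.

\subsection{Scaling}
Let $X_1,\dots,X_{2m}$ be the fields $L_k+\Lb_k$ and $i(L_k-\Lb_k)$, which are real on $M$. Extend this list by all brackets of length at most $e$, where $e$ is so large that they span the tangent space. Denote by $e_i$ the length of $X_i$. Let $B(p,t)\subset M$ be the set of points reached from $p$ in unit time by paths with velocity $\sum a_it^{e_i}X_i$, $|a_i|<1$. By Nagel, Stein and Wainger \cite{NSW}, these are the balls of a distance which induces the topology of $M$, and their volumes $|B(p,t)|$ satisfy the doubling condition. Hence Lebesgue's differentiation theorem holds for them.

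Fix a relatively compact open subset $M_0$ of our piece. We need the scaling charts of \cite{NSW}, with the uniform real analytic bounds of Street \cite{St}. These charts are exponential maps composed with a fixed dilation, so they are holomorphic. We write $\B(\alpha,s)$ for a ball in $\C^d$, $\B_\R(\alpha,s)$ for its intersection with $\R^d$, and $\B=\B(0,1)$.

\begin{proposition}[\cite{NSW,St}]\label{charts}
There are $t_0,C>0$ and locally biholomorphic maps $\Phi=\Phi_{p,t}:\B\to\cM$, for $p\in M_0$ and $0<t\leq t_0$, such that $\Phi(0)=p$ and:
\begin{itemize}
\item[(a)] $\Phi$ maps $\B_\R(0,1)$ diffeomorphically into $B(p,t)$, with Jacobian between $C^{-1}|B(p,t)|$ and $C|B(p,t)|$;
\item[(b)] the fields $Y_i=\Phi^*(t^{e_i}X_i)$ are bounded by $C$ on $\B$, and at each point some $d$ of them have determinant of modulus at least $C^{-1}$.
\end{itemize}
\end{proposition}

By (b), the diameter of $\Phi(\B)$ is $O(t)$, and there is $c_0\in(0,1)$ such that
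\begin{equation}\label{balls}
B(\Phi(\alpha),c_0st)\subset\Phi(\B_\R(\alpha,s))\subset B(\Phi(\alpha),c_0^{-1}s^{1/e}t)
\end{equation}
for all real $\alpha$ with $|\alpha|\leq1/2$ and all $0<s\leq1/2$.

\subsection{Segre chains}
Put $\ell=2d+1$ and $K=m\ell$. For $a\in M$ and small $c=(c_1,\dots,c_{\ell+1})\in(\C^m)^{\ell+1}$ define $x_i=x_i(a;c)\in\cM$ by $x_0=a$ and
$$x_i=\exp(c_i\cdot L)\,x_{i-1}\ \ (i\text{ odd}),\qquad x_i=\exp(c_i\cdot\Lb)\,x_{i-1}\ \ (i\text{ even}).$$
The last step does not change $z$. Fix a polydisc $P=P_0\times P_1\subset\C^K\times\C^m$ centered at $0$. We take it so small that the same construction in any chart $\Phi_{p,t}$, with the fields $\Phi^*(tL)$, $\Phi^*(t\Lb)$, a starting point $|\alpha|\leq1/2$ and $c\in\overline P$, stays in $\B(0,3/4)$.

\subsection{The target}
Fix a point of $M'$ near which $M'$ contains no complex curves, and move it to the origin. Choose a polydisc $U'$ centered at $0$ and a real function $\rho'(z',\overline z')$ defining $M'$ near $\overline{U'}$. We may assume that $\rho'$ complexifies to a neighborhood of $\overline{U'}\times\overline{U'}$ and that no curve in $M'$ meets $\overline{U'}$. Put
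$$\varphi_y(\zeta,\xi)=\rho'(y+\zeta,\overline y+\xi).$$
A \emph{functional} is a finite linear combination of Taylor coefficients at $0\in\C^N$. For a functional $\lambda$ in the variable $\zeta$, we denote by $\overline\lambda$ the functional in $\xi$ with the conjugate coefficients. Let $\m=(\zeta_1,\dots,\zeta_N)$. The next lemma is a form of the local boundedness of orders of contact, cf.\ D'Angelo \cite{DA}.

\begin{lemma}\label{type}
There is $\mu\geq1$ with the following property. Let $y\in M'\cap\overline{U'}$, and let $J$ be an ideal of $\C[\zeta]/\m^{\mu+1}$ such that $(\kappa\otimes\overline\lambda)\varphi_y=0$ whenever $\kappa$ and $\lambda$ are functionals of order at most $\mu$ annihilating $J$. Then $\m^\mu\subset J$.
\end{lemma}

\begin{proof}
Suppose that $(y_\mu,J_\mu)$ is a counterexample for each $\mu$. For $k\leq\mu$ we have $\m^k\not\subset J_\mu+\m^{k+1}$. So the functionals of order at most $k$ which annihilate $J_\mu$ form a space of dimension at least $k+1$. Along a subsequence, $y_\mu\to y$ and these spaces converge for every $k$. The union $A$ of the limit spaces is infinite dimensional. It is a module, that is, it is stable under $\lambda\mapsto\lambda(\zeta_i\,\cdot)$. Call two modules orthogonal if $(\kappa\otimes\overline\lambda)\varphi_y=0$ for all $\kappa$ in the first and $\lambda$ in the second. This relation is symmetric because $\rho'$ is real, and $A$ is orthogonal to itself.

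For a module $S$ let $\mathcal I(S)\subset\C\{\zeta\}$ be the ideal generated by the convergent series $\overline\lambda(\varphi_y(\zeta,\cdot))$, $\lambda\in S$. Its annihilator $S^\perp$ is the largest module orthogonal to $S$. From $A\subset A^\perp$ we get $A\subset A^{\perp\perp}\subset A^\perp$. Hence $A^{\perp\perp}$ is infinite dimensional and orthogonal to itself. The ideal $\mathcal I(A^\perp)$ therefore has infinite codimension, and its zero set contains a nonconstant holomorphic curve $\gamma$ with $\gamma(0)=0$. The functionals $g\mapsto(g\circ\gamma)^{(k)}(0)$ belong to $A^{\perp\perp}$. Thus $\varphi_y(\gamma,\overline\gamma)\equiv0$, so $y+\gamma$ is a curve in $M'$, a contradiction.
\end{proof}

From now on $R=\C[\zeta]/\m^{\mu+1}$ and $\nu=\dim R$.

\section{Graphs over Segre chains}

Let $f$ be a real analytic CR map from an open subset of $M$ to $M'\cap U'$. Put $h(\omega)=\overline{f(\overline\omega)}$ and $G(z,\omega)=(f(z),h(\omega))$. On $\cM$ we have $\rho'(f,h)=0$, $\Lb f=0$ and $Lh=0$.

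For $x=(z,\omega)\in\cM$ let $I(x)\subset R$ be the ideal generated by
$$\Lb^\gamma\rho'(f(z)+\zeta,h(\omega)),\qquad|\gamma|\leq\nu .$$
It is contained in $\m$. As the bound on $|\gamma|$ increases, the generic dimension of this ideal grows strictly until it stabilizes, and it cannot exceed $\nu$. So outside a proper analytic set $I$ is a holomorphic subbundle of $\cM\times R$ whose sections are preserved by $\Lb$. There it depends only on $z$.

Near a real point outside this set choose monomials $\zeta^b$, $b\in\Lambda$, forming a basis of $R/I$. Let $\kappa_b(z)$ be the dual basis of the annihilator of $I$. We have $0\in\Lambda$, and $\kappa_0$ is evaluation at $0$. Let $\lambda_b(\omega)$ be the conjugate of $\kappa_b(\overline\omega)$, acting in the variable $\xi$. The holomorphic maps $u(z)=(f,\kappa)$ and $u^*(\omega)=(h,\lambda)$ satisfy on $\cM$ the system
\begin{equation}\label{system}
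\begin{gathered}
\kappa_b\big(\zeta^\sigma\rho'(f+\zeta,h)\big)=0,\qquad\lambda_b\big(\xi^\sigma\rho'(f,h+\xi)\big)=0,\\
\kappa_b(\zeta^{b'})=\lambda_b(\xi^{b'})=\delta_{bb'}\qquad(b,b'\in\Lambda,\ |\sigma|\leq\mu).
\end{gathered}
\end{equation}
The system itself depends on the map only through $\Lambda$, for which there are finitely many choices. Set
$$\Psi_{b,\gamma}(z',x)=\Lb^\gamma\big[\lambda_b(\omega)\big(\rho'(z',h(\omega)+\xi)\big)\big],\qquad b\in\Lambda,\ |\gamma|\leq\nu,$$
where $z'$ is kept fixed during differentiation. Let $J(x)\subset R$ be the ideal generated by the $\Psi_{b,\gamma}(f(z)+\zeta,x)$. Taking $b=0$ we see that $I\subset J$.

We call $a\in M$ \emph{ordinary} for $f$ if the above construction applies near $a$ and $\dim J$ is constant near $a$ in $\cM$. Ordinary points are dense in the set where $f$ is real analytic with values in $U'$.

\begin{lemma}\label{jets}
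Let $a$ be ordinary. There are a neighborhood of $a$ in $\cM$ and $s>0$ such that the following holds for each $x=(z,\omega)$ in this neighborhood. Let $k\geq0$ and $k'=\mu(k+\nu+1)+\nu$. Let $\tilde u=(\tilde f,\tilde\kappa)$ be a holomorphic germ at $z$ with $|\tilde f(z)-f(z)|<s$, and suppose that $(\tilde u,u^*)$ satisfies \eqref{system} through order $k'$ at $x$. Then $\tilde u$ and $u$ have the same $k$-jet at $z$. The same is true with the roles of $u$ and $u^*$ interchanged.
\end{lemma}

\begin{proof}
Let $x\in M$ be close to $a$, and let $\kappa,\lambda$ annihilate $J(x)$. Then $\lambda$ annihilates $I(x)$, so $\overline\lambda$ is a combination of the $\lambda_b(\overline z)$. Hence $\overline\lambda(\varphi_{f(z)}(\zeta,\cdot))\in J(x)$ and $(\kappa\otimes\overline\lambda)\varphi_{f(z)}=0$. By Lemma \ref{type}, $\m^\mu\subset J(x)$. Since $J$ is a holomorphic subbundle, this inclusion holds near $a$ in $\cM$. Moreover, the monomials of degree $\mu$ are combinations of the generators with coefficients holomorphic in $x$, modulo $O(|\zeta|^{\mu+1})$. Therefore
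\begin{equation}\label{loj}
|\zeta|^\mu\leq C_1\max_{b,\gamma}|\Psi_{b,\gamma}(f(z)+\zeta,x)|
\end{equation}
for $x\in\cM$ near $a$ and $|\zeta|<s$, with some $C_1,s>0$ depending on $f$ and $a$.

Now take $x$ and $\tilde u$ as in the statement, and let $\tau$ denote the distance to $x$. Apply $\Lb^\gamma$ to the second equation of \eqref{system} with $\sigma=0$. Since $\Lb\tilde f=0$, we get $\Psi_{b,\gamma}(\tilde f,\cdot)=O(\tau^{k'+1-\nu})$. By \eqref{loj}, $\tilde f-f=O(\tau^{k+\nu+1})$. Replace $\tilde f$ by $f$ in the first equation and apply $\Lb^\gamma$ again. We find that $\tilde\kappa_b$ is $O(\tau^{k+1})$ on a family of sections spanning $I$. These sections and the monomials $\zeta^{b'}$ span $R$, so the last equations of \eqref{system} give $\tilde\kappa-\kappa=O(\tau^{k+1})$. The final assertion follows by conjugation.
\end{proof}

The constants in \eqref{loj} are not uniform in $f$, but the order $k'$ is, and this is all we need.

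Put $Z=P_0\times(U')^{2\ell}$. Given $V>0$, denote by $\cA_k$ the family of sets $A_0\cup\dots\cup A_k$, where each $A_i$ is empty or an analytic subset of $Z$ of pure dimension $i$ and $2i$-dimensional volume at most $V$. By Bishop's theorem (see \cite{Ch}), $\cA_k$ is compact for the usual convergence of closed subsets of $Z$. We decrease $t_0$ so that the chains below are defined.

\begin{proposition}\label{volume}
There is $V$, independent of $f$, with the following property. Let $p\in M_0$, $t\leq t_0$, and let $a\in B(p,t)$ be ordinary for $f$. Then the graph of the germ at $0\in P_0$ of
\begin{equation}\label{F}
F(c)=\big(G(x_1(a;tc)),\dots,G(x_\ell(a;tc))\big)
\end{equation}
lies in an irreducible analytic set $\Gamma\in\cA_K$ of dimension $K$. The set $\Sigma$ of points at which the projection $\Gamma\to P_0$ is not locally biholomorphic belongs to $\cA_{K-1}$.
\end{proposition}

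\begin{proof}
Put $k_{\ell+1}=0$ and $k_i=k_{i+1}'$, in the notation of Lemma \ref{jets}. Write $x_i(a;tc)=(z_i,\omega_i)$. We take as parameters $\Lambda$, $a$, $t$ and a $k_1$-jet $s_0$ of a pair $(h,\lambda)$ at $\omega_0$. The unknowns are $c\in P_0$ and $k_i$-jets $s_i$, $1\leq i\leq\ell$. For odd $i$, $s_i$ is a jet of a pair $(f,\kappa)$ at $z_i$, and for even $i$ it is a jet of a pair $(h,\lambda)$ at $\omega_i$. By the \emph{value} of $s_i$ we mean the value of its component $f$ or $h$, which is required to lie in $U'$.

For each $i$ impose the condition that $s_i$ and $s_{i-1}$ satisfy \eqref{system} through order $k_i$ at $x_i$. These equations are analytic in $a$, $t$, $c$ and the values, on a neighborhood of the closure of their bounded ranges. They are polynomial in all the other coefficients. So the solution sets $S$ form a family definable in the o-minimal structure $\R_{\rm an}$ (see \cite{DM}), and each $S$ is a complex analytic set.

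Give the parameters the values coming from our map. The jets of $u$ and $u^*$ define a holomorphic section $c\mapsto s(c)$ of $S$ near $0$. Let $S_0$ be an irreducible component of $S$ containing it. Let $\pi:S_0\to Z$ be the map which retains $c$ and the values, arranged as in \eqref{F}.

Consider a solution close to $s(0)$. Lemma \ref{jets}, applied successively for $i=1,\dots,\ell$, shows that $s_i$ agrees with the jet of $u$ or $u^*$ through order $k_{i+1}$. Hence $\pi$ sends a neighborhood of $s(0)$ in $S_0$ into the graph of $F$, and the generic rank of $\pi$ is $K$. Compactify the polynomial variables by a projective space. The closure of $S_0$ is then an irreducible analytic set on which $\pi$ is proper. By Remmert's theorem, the closure $\Gamma$ of $\pi(S_0)$ in $Z$ is an irreducible analytic set of dimension $K$. Since $\Gamma$ contains a piece of a graph, $\Sigma$ is a proper analytic subset of $\Gamma$.

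The set $S_0$ is the closure in $S$ of a connected component of the regular part of $S$. Regular parts, connected components, closures and images of the members of a definable family again lie in definable families. So do the sets $\Gamma$ and $\Sigma$, and the pure dimensional parts of $\Sigma$. Finally, in a bounded definable family the members of a given dimension have uniformly bounded volume \cite{YC}.
\end{proof}

\section{Continuation of almost constant maps}

Let $\mathcal Y$ be the closure, for uniform convergence on compact subsets of $\B$, of the set of systems $Y=(Y_i)$ from Proposition \ref{charts}. It is compact. For every $Y\in\mathcal Y$ the fields $Y_1,\dots,Y_{2m}$ and their brackets span $\C^d$. We keep the notation $L,\Lb$ for the corresponding combinations of these fields. For real $\alpha$ with $|\alpha|\leq1/2$, let $v:P\to\B$ send $c$ to the end of the chain of $Y$ which starts at $\alpha$. As in \cite{BER}, we use the chains which retrace their steps:
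$$c=(c_1,\dots,c_d,0,-c_d,\dots,-c_1,0).$$
We call them \emph{returning}. They satisfy $v(c)=\alpha$.

\begin{lemma}\label{connected}
The returning chains at which $v$ is a submersion form a connected set with $0$ in its closure. Let $\cR$ be the connected component of the manifold
$$\{c\in P:\ v(c)\in\R^d,\ \operatorname{rank}dv(c)=d\}$$
which contains them. If $H_0$ is a proper analytic subset of $P_0$ and $H=H_0\times P_1$, then $\cR\setminus H$ is connected and dense in $\cR$.
\end{lemma}

\begin{proof}
Let $r_k$ be the generic rank of the map given by the first $k$ steps. If $r_{k+1}=r_k$, then both $L$ and $\Lb$ are tangent to a submanifold of dimension $r_k$, and so $r_k=d$. Hence $r_d=d$. The remaining steps act by local biholomorphisms. Therefore $v$ is a submersion outside a proper analytic subset of the polydisc of returning chains. This proves the first assertion.

It remains to show that the real analytic set $H\cap\cR$ has codimension at least two in $\cR$. Otherwise it contains a real analytic hypersurface $T$ of $\cR$. In local holomorphic coordinates $(v,y)$ we have $\cR=\{v\in\R^d\}$. Since $T\subset H$, the manifold $T$ is nowhere generic. This means that its tangent spaces contain the $y$-directions, so locally $T=\{v\in S\}$ for a real hypersurface $S\subset\R^d$. Then $H$ contains the complex hypersurface $\{v\in S^\C\}$, where $S^\C$ is the complexification of $S$.

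By the bracket condition, some $\Lb_k$ is transversal to $S^\C$ at some point of $S$. Varying $c_{\ell+1}$ moves $v(c)$ along the fields $\Lb$ and preserves $H$. Thus $H$ has interior points, a contradiction.
\end{proof}

Consider the compact space of \emph{data} $(Y,\alpha,\Gamma,\Sigma)$, where $Y$ and $\alpha$ are as above, $\Gamma\in\cA_K$ and $\Sigma\in\cA_{K-1}$. A ball $W\Subset P_0$ is \emph{admissible} if there is a ball $O\Subset(U')^{2\ell}$ centered at $0$ such that
\begin{equation}\label{adm}
\Gamma\cap(\overline W\times\partial O)=\varnothing,\qquad\Sigma\cap(\overline W\times\overline O)=\varnothing .
\end{equation}
These conditions persist for nearby data.

Let $H_0$ be the set of points of $P_0$ which lie in no admissible ball. Thus $c\in H_0$ if and only if $(c,0)\in\Sigma$ or the fiber of $\Gamma$ over $c$ has positive dimension at $0$. By the Cartan--Remmert theorem on fiber dimension, $H_0$ is analytic. It is proper because $\dim\Gamma\leq K$ and $\dim\Sigma<K$. Put $H=H_0\times P_1$ and $\delta_0=(c_0^2/4)^e$.

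\begin{lemma}\label{delta}
There are $\delta,\delta_1\in(0,\delta_0)$ such that for all data:
\begin{itemize}
\item[(a)] $v(\cR)\supset\B_\R(\alpha,\delta_1)$;
\item[(b)] there are $\beta\in\B_\R(\alpha,\delta_0)$, an admissible ball $W$ and a holomorphic map $\chi:\B(\beta,2\delta)\to W\times P_1$ with $v\circ\chi=\mathrm{id}$ and $\chi(\beta)\in\cR$.
\end{itemize}
\end{lemma}

\begin{proof}
By compactness it suffices to find constants which work near given data. Choose a returning chain at which $v$ is a submersion, and complete $v-\alpha$ to coordinates $(v-\alpha,y)$ centered there, on a product of two balls. For nearby data the same formula gives coordinates on a product of fixed size. The part of this product where $v$ is real lies in $\cR$, which gives (a). In this part choose a point outside $H$ with $|v-\alpha|<\delta_0/2$. It lies in $W\times P_1$ for an admissible ball $W$. The section $y=\mathrm{const}$ through this point satisfies (b) for small $\delta$, and the same choices work for nearby data.
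\end{proof}

For a CR map $f$ on $B(p,t)$ set
$$N_f(p,t)=\frac1{|B(p,t)|}\int_{B(p,t)}\min(|f|,1).$$
The essential point of the next proposition is that $\delta$ and $\delta_1$ do not depend on $P^*$.

\begin{proposition}\label{spread}
Let $p_j\in M_0$, $t_j\leq t_0$ and $\Phi_j=\Phi_{p_j,t_j}$. Let $f_j:B(p_j,t_j)\to M'$ be CR maps with $N_{f_j}(p_j,t_j)\to0$. Let $a_j=\Phi_j(\alpha_j)$, $|\alpha_j|\leq1/2$, be ordinary for $f_j$. Suppose that the germs $c\mapsto G_j(x_{\ell+1}(a_j;t_jc))$ extend to holomorphic maps $G_j^\sharp:P^*\to U'\times U'$, where $P^*\subset P$ is a fixed polydisc centered at $0$. Then, after passing to a subsequence, $\alpha_j\to\alpha$ and:
\begin{itemize}
\item[(a)] for every $\beta$ in a dense subset of $\B_\R(\alpha,\delta_1)$, the map $f_j$ is real analytic near $\Phi_j(\beta)$ for large $j$;
\item[(b)] for some $\beta\in\B_\R(\alpha,\delta_0)$ and all large $j$, the maps $f_j\circ\Phi_j$ extend holomorphically to $\B(\beta,\delta)$, and they tend to $0$ uniformly there.
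\end{itemize}
\end{proposition}

\begin{proof}
Let $\Gamma_j,\Sigma_j$ be given by Proposition \ref{volume}, and let $Y^j$ be the system of the chart $\Phi_j$. We may assume that the data $(Y^j,\alpha_j,\Gamma_j,\Sigma_j)$ converge. Let $v$, $\cR$ and $H$ refer to the limit. The maps $v_j$ converge to $v$, and $\Phi_j(v_j(c))=x_{\ell+1}(a_j;t_jc)$.

We regard functions on $P_0$ as functions on $P$. For a map $F$ with values in $(U')^{2\ell}$, denote by $F^\flat$ the component which in \eqref{F} equals $f(z_\ell)$. Let $\mathcal G$ be the set of points $c\in\cR\setminus H$ with the following property. For large $j$ there are holomorphic maps $F_j$ near $c$, independent of $c_{\ell+1}$, and $g_j$ near $v(c)$, defined on neighborhoods independent of $j$, such that:
\begin{itemize}
\item[(i)] the graph of $F_j$ lies in $\Gamma_j$, and $F_j\to0$ uniformly;
\item[(ii)] $F_j^\flat=g_j\circ v_j$, and $g_j=f_j\circ\Phi_j$ at real points.
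\end{itemize}
This set is open in $\cR\setminus H$. We show that it is nonempty and closed.

\emph{The set $\mathcal G$ is nonempty.} Near $0$ we have $G_j^\sharp=G_j\circ\Phi_j\circ v_j$. Since $v_j=\alpha_j$ on returning chains, the right side is defined near all of them. So the identity holds near every returning chain in $P^*$, on a neighborhood depending on $j$.

Choose such a chain $c$ at which $v$ is a submersion. For large $j$ there are coordinates $(v_j,y)$ near $c$ on a product of balls of fixed size. By the identity theorem, $G_j^\sharp$ is independent of $y$ on this product. It thus defines a bounded holomorphic map on a fixed ball $\B(\alpha,r)$. Its first component $g_j$ is CR on $\B_\R(\alpha,r)$ and equals $f_j\circ\Phi_j$ near $\alpha_j$. By the uniqueness theorem it equals $f_j\circ\Phi_j$ on all of $\B_\R(\alpha,r)$. The second component equals $\overline{g_j}$ there.

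By the hypothesis and Proposition \ref{charts}(a), both components tend to $0$ in measure on $\B_\R(\alpha,r)$. Montel's theorem shows that they tend to $0$ on compact subsets of $\B(\alpha,r)$, and then that $G_j^\sharp\to0$ on compact subsets of $P^*$. The components of the map \eqref{F} are obtained from $G_j^\sharp$ by setting the later variables equal to zero, and $z_\ell=z_{\ell+1}$. Hence all points of $\cR\setminus H$ close to $c$ belong to $\mathcal G$.

\emph{The set $\mathcal G$ is closed.} Let $W$ be admissible for the limit data. For large $j$, \eqref{adm} holds for $\Gamma_j$ and $\Sigma_j$. So $\Gamma_j\cap(W\times O)\to W$ is proper and locally biholomorphic, and this set is a disjoint union of graphs over $W$. If $W\times P_1$ contains a point of $\mathcal G$, then for large $j$ the map $F_j$ near that point is one of these graphs. It therefore extends to $W$ with values in $O$, and by Montel's theorem
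\begin{equation}\label{toW}
F_j\to0\quad\text{on compact subsets of }W.
\end{equation}

Now let $c\in\cR\setminus H$ be a limit point of $\mathcal G$. Choose $W$ with $c\in W\times P_1$, and coordinates $(v_j,y)$ on a product of balls of fixed size about $c$, contained in $W\times P_1$. Apply the above to a point of $\mathcal G$ close to $c$. The extended map $F_j^\flat$ is independent of $y$ on an open subset of the product, hence on all of it. It defines $g_j$ on a fixed ball about $v(c)$. The uniqueness theorem again gives $g_j=f_j\circ\Phi_j$ at real points. Thus $c\in\mathcal G$.

By Lemma \ref{connected}, $\mathcal G=\cR\setminus H$, and this set is dense in $\cR$. Assertion (a) now follows from Lemma \ref{delta}(a).

For (b) take $\beta$, $W$ and $\chi$ from Lemma \ref{delta}(b). Then $\chi(\beta)\in\mathcal G$, so the corresponding maps $F_j$ extend to $W$ and satisfy \eqref{toW}. Since $v_j\circ\chi\to\mathrm{id}$, the maps
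$$F_j^\flat\circ\chi\circ(v_j\circ\chi)^{-1}$$
are defined on $\B(\beta,\delta)$ for large $j$ and tend to $0$ uniformly. They equal $g_j$ near $\beta$. By the uniqueness theorem they equal $f_j\circ\Phi_j$ on $\B_\R(\beta,\delta)$.
\end{proof}

\section{Proof of the theorems}

\subsection{The a priori estimate}
Say that $(p,t)$ is \emph{good} for $f$ if there is a real point $\beta$ with $\Phi_{p,t}(\beta)\in B(p,c_0t/2)$ such that $f\circ\Phi_{p,t}$ extends to a holomorphic map $\B(\beta,\delta)\to U'$.

If $(p,t)$ is good, we can choose an ordinary point $a\in B(p,c_0t/2)$ in $\Phi_{p,t}(\B_\R(\beta,\delta/2))$. The fields $Y_i$ are bounded, so short chains from the corresponding point of the chart stay in $\B(\beta,\delta)$. Hence there is $\eta>0$, independent of $f$, $p$ and $t$, such that
\begin{equation}\label{short}
c\mapsto G(x_{\ell+1}(a;c))\ \text{ extends to }\{|c|<\eta t\}\text{ with values in }U'\times U'.
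\end{equation}

\begin{theorem}\label{eps}
There is $\varepsilon>0$ with the following property. Let $p\in M_0$, $t\leq t_0$, and let $f:B(p,t)\to M'$ be a CR map which is real analytic near $p$. If $N_f(p,s)\leq\varepsilon$ for all $0<s\leq t$, then $(p,t)$ is good for $f$.
\end{theorem}

\begin{proof}
We claim that for small $\varepsilon$, if $(p,s/2)$ is good and $N_f(p,s)\leq\varepsilon$, then $(p,s)$ is good. Otherwise there are counterexamples $f_j,p_j,s_j$ with $N_{f_j}(p_j,s_j)\to0$. By \eqref{short} and \eqref{balls}, Proposition \ref{spread} applies with $t_j=s_j$ and with points $a_j\in B(p_j,c_0s_j/4)$. Let $\beta$ be given by its part (b). For large $j$ we have $|\beta-\alpha_j|<\delta_0$. By \eqref{balls} and the choice of $\delta_0$,
$$\Phi_j(\beta)\in B(a_j,c_0s_j/4)\subset B(p_j,c_0s_j/2).$$
So $(p_j,s_j)$ is good for large $j$, a contradiction.

Under the hypothesis of the theorem $|f(p)|\leq\varepsilon$, so $f(p)\in U'$ if $\varepsilon$ is small. Since $f$ is real analytic near $p$ and $\Phi_{p,s}(\B)$ shrinks to $p$ as $s\to0$, the pair $(p,2^{-k}t)$ is good for some large $k$. It remains to apply the claim $k$ times.
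\end{proof}

The constants $\varepsilon$, $\delta$, $\delta_1$ and $\eta$ depend on the point of $M'$ chosen as the origin. Below this point will vary, but no uniformity in it is needed.

\subsection{Proof of Theorem \ref{onepoint}}
Let $\Omega$ be the open set where $f$ is real analytic, and let $p_0\in\overline\Omega$. Choose $M_0\ni p_0$ and take $f(p_0)$ as the origin. By continuity and Theorem \ref{eps}, $(p,t)$ is good for all $p\in\Omega$ close to $p_0$ and all small $t$.

Suppose that there are points $y_j\notin\overline\Omega$ tending to $p_0$. Let $s_j$ be the distance from $y_j$ to $\Omega$, and choose $p_j\in\Omega\cap B(y_j,2s_j)$. Put $t_j=As_j$, where the constant $A$ satisfies $3/(c_0A)<\delta_1/2$, and let $\Phi_j=\Phi_{p_j,t_j}$. For large $j$ the pair $(p_j,s_j)$ is good. By \eqref{short}, Proposition \ref{spread} applies to $f_j=f$ with points $a_j\in B(p_j,s_j)$.

By \eqref{balls}, the preimage of $B(p_j,3s_j)$ in the real chart lies in $\B_\R(0,\delta_1/2)$. Moreover, the preimage of $B(y_j,s_j)$ contains a ball of radius $(c_0/A)^e$. After passing to a subsequence, we find a fixed ball in $\B_\R(\alpha,\delta_1)$ whose image under every $\Phi_j$ misses $\Omega$. This contradicts Proposition \ref{spread}(a). Hence $\overline\Omega$ is open, and $\overline\Omega=M$.

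Now let $p_0\in M$ be arbitrary and let $t$ be small. Choose $p\in\Omega\cap B(p_0,t)$. Since $(p,t)$ is good, Proposition \ref{charts}(a) and the doubling condition show that $\Omega$ fills a proportion of $B(p_0,2t)$ which is bounded below as $t\to0$. So $M\setminus\Omega$ has no density points and has measure zero. \qed

\subsection{Proof of Theorem \ref{main}}
We use only that each $f_j$ is continuous, CR, and real analytic near some point. By Theorem \ref{onepoint}, at almost every $p\in M$ all the germs $f_j$ are real analytic.

Let $f=\lim f_j$ on $E$. Put $w_j=\min(|f_j-f|,1)$ on $E$ and $w_j=0$ elsewhere. Passing to a subsequence, we may assume that $\sum w_j$ is locally integrable. Then $S_k=\sum_{j\geq k}w_j$ tends to $0$ almost everywhere.

Take a countable base of the topology of $\C^n$ consisting of balls. For a ball $O$ of the base which meets $M$ and an integer $b$, consider the following property of $j$: the restriction of $f_j$ to $O\cap M$ extends to a holomorphic map on $O$ bounded by $b$. By the diagonal process we may assume that for every pair $(O,b)$ it either holds for all large $j$ or fails for all large $j$. Let $\Omega$ be the union of the sets $O\cap M$ over the pairs of the first kind. By Montel's theorem and one more diagonal process, the extensions converge on compact subsets of each such $O$. It remains to prove that $E\setminus\Omega$ has measure zero.

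Almost every $p\in E\cap M_0$ has the following properties:
\begin{itemize}
\item $p$ is a density point of $E$, and $f$ is approximately continuous at $p$;
\item $p$ is a Lebesgue point of every $S_k$, and $S_k(p)\to0$;
\item every $f_j$ is real analytic near $p$.
\end{itemize}
Fix such a point, take $f(p)$ as the origin, and let $\varepsilon$ be given by Theorem \ref{eps}. Choose $k$ with $S_k(p)<\varepsilon/2$. For $j\geq k$ we have $\min(|f_j|,1)\leq S_k+\min(|f|,1)$ on $E$. Hence there is $t_p\in(0,t_0]$ such that
$$N_{f_j}(p,s)\leq\varepsilon\qquad\text{for all }j\geq k,\ 0<s\leq t_p .$$

Fix $t\leq t_p$. By Theorem \ref{eps}, $(p,t)$ is good for every $f_j$ with $j\geq k$, with some center $\beta_j$. Let $\beta$ be a limit point of the $\beta_j$. Infinitely many of the maps $f_j\circ\Phi_{p,t}$ extend to $\B(\beta,\delta/2)$ with values in $U'$. The chart is locally biholomorphic, and the extensions are annihilated by $\Lb$, so locally they are functions of $z$. Therefore every point of $\Phi_{p,t}(\B_\R(\beta,\delta/2))$ lies in a ball $O$ of the base to which infinitely many $f_j$ extend with a common bound. By our choice of the subsequence, all these points belong to $\Omega$.

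Proposition \ref{charts}(a) now shows that $\Omega$ has positive lower density at $p$. Thus almost no point of $(E\cap M_0)\setminus\Omega$ is a density point of this set, and the set has measure zero. Countably many sets $M_0$ cover $M$, and the theorem follows. \qed

\medskip
{\bf Remark.} The last proof uses the absence of curves only near $f(p)$. If $M'$ is an arbitrary real analytic set and the $f_j$ are real analytic, it gives an open set $\Omega$ containing almost every $p\in E$ such that $M'$ contains no complex curves near $f(p)$.

\subsection{Proof of the corollaries}
Suppose that Corollary \ref{uniform} fails for some $\gamma$. For each $j$ choose $f_j\in\mathcal F$ violating it with $r=1/j$. A subsequence converges almost everywhere, so Theorem \ref{main} applies. Choose a compact subset of $\Omega$ whose complement in $M$ has measure less than $\gamma$. Infinitely many $f_j$ extend to the balls of a fixed radius about all its points. This is a contradiction.

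For Corollary \ref{proper} recall that compact real analytic subsets of complex affine spaces contain no complex curves \cite{DF}. So the components of $\partial D$ are minimal, and $\partial D'$ is an admissible target in Theorem \ref{main}. Let $f_j\to f$ be the given maps. Denote by $f^*$ the nontangential boundary values of $f$, and put $E=\{f^*\in\partial D'\}$. We show that $f_j\to f^*$ in measure on $E$.

A bounded pseudoconvex domain with real analytic boundary is B-regular \cite{Si}. So for each $y\in\partial D'$ there is a function $\psi_y\in C(\overline{D'})$, plurisubharmonic in $D'$, which vanishes at $y$ and is negative elsewhere. The Poisson integral of $\psi_y\circ f_j|_{\partial D}$ majorizes $\psi_y\circ f_j$. Hence every weak-$*$ limit of these boundary functions is at least $\psi_y\circ f^*$, and
$$\limsup_j\int_T|\psi_y\circ f_j|\leq\int_T|\psi_y\circ f^*|$$
for all measurable $T\subset\partial D$.

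Let $\gamma>0$. Choose $b_y>0$ such that $|\psi_y|\geq b_y$ outside the $\gamma$-ball about $y$. Inside this ball choose a neighborhood $V_y$ of $y$ on which $|\psi_y|<\gamma b_y$. Partition $E$ into finitely many measurable sets $T$, each mapped by $f^*$ into one $V_y$. The last inequality gives
$$\limsup_j\big|\{x\in E:\ |f_j(x)-f^*(x)|>2\gamma\}\big|\leq\gamma|E|.$$
This proves convergence in measure, so a subsequence converges almost everywhere on $E$. By Theorem \ref{main}, a further subsequence converges holomorphically in a neighborhood of almost every point of $E$. The limit is the required extension of $f$. \qed

\end{document}
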